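\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BZ{\mathbb{Z}}
\def\sD{\mathsf{D}}
\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}
\def\sT{\mathsf{T}}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[t-structures and spherical objects]{A short proof of the
sparseness of t-structures and co-t-structures in the category
generated by a spherical object}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sT$ be the algebraic triangulated category generated over a
field by a $w$-spherical object.  Holm, J\o rgensen, and Yang proved
that, up to suspension, $\sT$ has just one non-trivial torsion pair
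which is a t-structure or a co-t-structure.  It is of the first kind
for $w \geq 1$ and of the second kind for $w \leq 0$.

We give a short proof.  One exact sequence and the nilpotence of a
linear map show that the two halves of a t- or co-t-structure never
have homology in the same degree, and the theorem follows from this.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Fix a field $k$ and an integer $w$.  Let $\sT$ be an idempotent
complete, algebraic, $k$-linear triangulated category which has a
$w$-spherical object as a classical generator.

This note gives a new proof of the following result of Holm,
J\o rgensen, and Yang \cite[thm.\ A]{HJY}, who stated it for $k$
algebraically closed.

{\bf Theorem A. }
{\em
For $w \geq 1$, every co-t-structure in $\sT$ is trivial, and the
non-trivial t-structures are exactly the (de)suspensions of one
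canonical t-structure.

For $w \leq 0$, every t-structure in $\sT$ is trivial, and the
non-trivial co-t-structures are exactly the (de)suspensions of one
canonical co-t-structure.
}

We view the objects of $\sT$ as DG modules over a polynomial ring and
keep track only of the degrees in which they have homology.  If $x$
and $y$ have homology in a common degree, then some non-negative
suspension of $x$ and some non-positive suspension of $x$ have
non-zero morphisms to $y$.  Hence the two halves of a non-trivial t-
or co-t-structure occupy complementary half-lines in $\BZ$, and up to
suspension this leaves one candidate of each kind.

Section \ref{sec:model} sets up the DG modules, Section
\ref{sec:morphisms} finds the morphisms, Section \ref{sec:canonical}
constructs the canonical structure, and Section \ref{sec:proof} proves
Theorem A.  First we fix terminology and compare with earlier work.

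\subsection{The category $\sT$}
\label{subsec:T}

An object $s$ is $w$-spherical if the graded algebra $\bigoplus_i
\sT(s,\Sigma^i s)$ is $k[X]/(X^2)$, where $X \in \sT(s,\Sigma^w s)$.
It is a classical generator if no proper thick subcategory contains
it.  Algebraic means equivalent to the stable category of a Frobenius
category.

These conditions determine $\sT$: by \cite[thm.\ 2.1]{KYZ}, it is
triangle equivalent to the perfect derived category of $k[X]/(X^2)$,
viewed as a Differential Graded (DG) algebra with zero differential.
(For $w = 0$ the convention of \cite{KYZ} is different.  In that case
our $s$ is a tilting object, and the statement follows from
\cite[thm.\ 3.8]{K}.  See also \cite[prop.\ 2.4]{Bf} for all $w$.)  As
in the earlier proofs, this serves only to choose a model for $\sT$.
Otherwise we use just the basic formalism of derived and triangulated
categories.

\subsection{Torsion pairs}

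Subcategories are full and closed under isomorphisms.  We write $\sM *
\sN$ for the class of those $t$ which admit a distinguished triangle
$m \rightarrow t \rightarrow n$ with $m \in \sM$ and $n \in \sN$.  The
operation $*$ is associative by the octahedral axiom.

Following \cite{IY}, two subcategories closed under finite direct sums
and direct summands form a torsion pair $(\sM,\sN)$ if $\sT(\sM,\sN) =
0$ and $\sM * \sN = \sT$.  The t-structures of \cite{BBD} are the
torsion pairs with $\Sigma\sM \subseteq \sM$, and the co-t-structures
of \cite{Bd} and \cite{P} are those with $\Sigma^{-1}\sM \subseteq
\sM$.  The trivial ones are $(0,\sT)$ and $(\sT,0)$.

\subsection{Earlier proofs}

Ng \cite{Ng} proved the case $w = 2$.  The proof in \cite{HJY}
determines the indecomposable objects, the Serre functor, the
Auslander--Reiten quiver, and the $\Hom$ spaces between indecomposable
objects, and then decides which objects can lie in a heart or
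co-heart.  Building on this description, Coelho Sim\~oes and
Pauksztello \cite{CP} characterised all torsion pairs in $\sT$.

Recently Bonfert \cite{Bf} extended Theorem A to $\mathbb{P}$-objects,
which we do not treat, by a proof which avoids the Auslander--Reiten
quiver.  It takes the canonical structures from general existence
theorems for positive and non-positive DG algebras, uses Serre duality
to deal with zero hearts and co-hearts and to obtain non-existence,
and studies non-zero hearts and co-hearts separately for $w < 0$, $w =
0$, and $w > 0$.

The proof below needs no hearts or co-hearts, no Serre duality, no
classification of objects, and no existence theorem for t- or
co-t-structures.  Its main step, Lemma \ref{lem:key}, serves all $w$
and both kinds of structure at once.

The model, the canonical structures, and the comparison of nested
torsion pairs in Subsection \ref{subsec:unique} are as in \cite{HJY};
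we prove what we need about them.  Proposition \ref{pro:sequence}
comes from the standard bimodule resolution of a polynomial ring, and
related two-term resolutions are used in \cite{HJY} and \cite[sec.\
3]{KYZ}.  Constraining a t-structure by a morphism between extreme
homology objects is also a known device; see \cite[lem.\ A.14]{D} for
bounded t-structures.

\section{A model for $\sT$}
\label{sec:model}

This section is standard.  Gradings of DG modules are homological, so
$\HH_p(\Sigma x) = \HH_{p-1}(x)$.

\begin{Definition}
Put $d = w - 1$.  Let $A = k[z]$ be the DG algebra with basis $1, z,
z^2, \ldots$, where $z$ has degree $d$ and the differential is zero.
From now on, $\sT$ is the thick subcategory generated by $k = A/(z)$
in the derived category $\sD(A)$ of DG left $A$-modules.
\end{Definition}

As a thick subcategory of $\sD(A)$, this category is algebraic and
idempotent complete.  By Subsection \ref{subsec:T}, the next lemma
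justifies calling it $\sT$.

\begin{Lemma}
The object $k$ is $w$-spherical.
\end{Lemma}

\begin{proof}
Apply $\Hom_{\sD(A)}(-,\Sigma^* k)$ to the triangle $\Sigma^d A
\rightarrow A \rightarrow k$ given by multiplication by $z$.  As $z$
kills $k$, the graded endomorphism algebra of $k$ has a basis
consisting of the identity and a morphism $X \colon k \rightarrow
\Sigma^w k$ which is zero on homology.  If $w \neq 0$ then $X^2 = 0$
for degree reasons.  If $w = 0$ then each endomorphism outside $kX$ is
a quasi-isomorphism, so $kX$ is the radical and again $X^2 = 0$.
\end{proof}

\begin{Remark}
\label{rmk:nilpotent}
For $t \in \sT$, the graded $A$-module $\HH(t)$ is finite dimensional
and is killed by a power of $z$.  Indeed, the objects of $\sD(A)$ with
these properties form a thick subcategory containing $k$.
\end{Remark}

\section{Morphisms and homology}
\label{sec:morphisms}

This section produces morphisms in $\sT$ from linear maps between
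homology groups.

\begin{Definition}
Given $x, y \in \sT$, let
\[
  E_i = \bigoplus_p \Hom_k \big( \HH_p(x) , \HH_{p+i}(y) \big)
\]
be the space of $k$-linear maps $\HH(x) \rightarrow \HH(y)$ of degree
$i$.  Define
\[
  \delta \colon E_i \rightarrow E_{i+d}, \qquad
  \delta(\varphi) = (-1)^{id} z\varphi - \varphi z.
\]
\end{Definition}

\begin{Proposition}
\label{pro:sequence}
For each integer $i$ there is an exact sequence
\[
  E_{i+1} \stackrel{\delta}{\longrightarrow} E_{i+w}
  \longrightarrow \sT( \Sigma^i x , y )
  \stackrel{\HH}{\longrightarrow} E_i
  \stackrel{\delta}{\longrightarrow} E_{i+d}.
\]
\end{Proposition}

\begin{proof}
For a complex $V$ of vector spaces, let $A \otimes V$ be the tensor
product over $k$, with $A$ acting on the first factor.  Since $V$ is
homotopy equivalent to $\HH(V)$, this DG module is homotopy equivalent
to the free module $A \otimes \HH(V)$.  So morphisms $f \colon A
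\otimes V \rightarrow u$ in $\sD(A)$ correspond bijectively to linear
maps $\HH(V) \rightarrow \HH(u)$ of degree $0$, with $f$ corresponding
to $[v] \mapsto \HH(f)[1 \otimes v]$.  In particular,
\begin{align*}
  \Hom_{\sD(A)}( A \otimes x , \Sigma^{-i}y ) & \cong E_i, \\
  \Hom_{\sD(A)}( A \otimes \Sigma^d x , \Sigma^{-i}y ) & \cong E_{i+d}.
\end{align*}

Now consider the sequence of DG modules
\[
  0 \longrightarrow A \otimes \Sigma^d x
  \stackrel{\alpha}{\longrightarrow} A \otimes x
  \stackrel{\mu}{\longrightarrow} x
  \longrightarrow 0,
\]
where $\alpha( a \otimes v ) = az \otimes v - a \otimes zv$ and $\mu(
a \otimes v ) = av$.  It is exact: $\alpha$ is injective, as one sees
from the highest power of $z$ in the first factor, $\mu$ is surjective
with $\mu\alpha = 0$, and each $\xi \in A \otimes x$ is congruent to
$1 \otimes \mu(\xi)$ modulo the image of $\alpha$.

Apply $\Hom_{\sD(A)}( - , \Sigma^* y )$ to the resulting triangle.
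Under the above identifications, $\mu$ induces $\HH$ and $\alpha$
induces $\delta$; the sign $(-1)^{id}$ comes from the action of $z$ on
$\Sigma^{-i}y$.  Since $1 + d = w$, the long exact sequence is the one
claimed.
\end{proof}

\begin{Lemma}
\label{lem:key}
Let $x, y \in \sT$ have non-zero homology in a common degree.  Then
there are integers $i \leq 0 \leq j$ with
\[
  \sT( \Sigma^i x , y ) \neq 0
  \quad \mbox{and} \quad
  \sT( \Sigma^j x , y ) \neq 0.
\]
If $w \geq 1$ then we can take $i < 0$.
\end{Lemma}

\begin{proof}
The hypothesis says $E_0 \neq 0$.  Since $\delta^{\ell}(\varphi)$ is a
linear combination of maps $z^a \varphi z^b$ with $a + b = \ell$,
Remark \ref{rmk:nilpotent} shows that $\delta$ is nilpotent.  Hence in
\[
  \cdots \stackrel{\delta}{\longrightarrow} E_{-2d}
  \stackrel{\delta}{\longrightarrow} E_{-d}
  \stackrel{\delta}{\longrightarrow} E_0
  \stackrel{\delta}{\longrightarrow} E_d
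  \stackrel{\delta}{\longrightarrow} E_{2d}
  \stackrel{\delta}{\longrightarrow} \cdots
\]
the maps to the right of $E_0$ are not all injective, and the maps to
the left are not all surjective.  Choose $r, r' \geq 0$ such that the
map out of $E_{rd}$ is not injective and the map into $E_{-r'd}$ is
not surjective.  Proposition \ref{pro:sequence} gives
\[
  \sT( \Sigma^{rd} x , y ) \neq 0
  \quad \mbox{and} \quad
  \sT( \Sigma^{-w-r'd} x , y ) \neq 0.
\]
If $w \geq 1$ then $-w - r'd < 0 \leq rd$, and if $w \leq 0$ then $rd
\leq 0 \leq -w - r'd$.
\end{proof}

\section{The canonical torsion pair}
\label{sec:canonical}

This section proves the existence part of Theorem A.

\begin{Definition}
For $P \subseteq \BZ$, let $\sT_P$ consist of the objects of $\sT$
whose homology vanishes in all degrees outside $P$.  Set
\[
  I =
  \left\{
    \begin{array}{cl}
      \BZ_{\geq 0} & \mbox{for $w \geq 1$}, \\[2pt]
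      \BZ_{\leq 0} & \mbox{for $w \leq 0$},
    \end{array}
  \right.
  \qquad J = \BZ \setminus I.
\]
We call the pair $( \sT_I , \sT_J )$ canonical.
\end{Definition}

Each $\sT_P$ is closed under extensions and direct summands.  Note
also that $I + w \subseteq I$ and $I + d \subseteq I$ for every $w$.

\begin{Proposition}
\label{pro:canonical}
The canonical pair is a non-trivial t-structure for $w \geq 1$ and a
non-trivial co-t-structure for $w \leq 0$.
\end{Proposition}

\begin{proof}
Both halves contain a power of $\Sigma$ applied to $k$, and $\sT_I$ is
closed under $\Sigma$ for $w \geq 1$ and under $\Sigma^{-1}$ for $w
\leq 0$.  It remains to see that we have a torsion pair.

If $x \in \sT_I$ and $y \in \sT_J$, then $E_0 = E_w = 0$ because
neither $I$ nor $I + w$ meets $J$.  So $\sT(x,y) = 0$ by Proposition
\ref{pro:sequence}.

We show that each $t \in \sT$ lies in $\sT_I * \sT_J$ by induction on
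the dimension of $V = \bigoplus_{i \in I} \HH_i(t)$.  If $V = 0$ then
$t \in \sT_J$.  Otherwise, as $z$ preserves $V$ and acts nilpotently,
there are $i \in I$ and $0 \neq v \in \HH_i(t)$ with $zv = 0$.  Apply
Proposition \ref{pro:sequence} with $x = k$ and $y = t$.  The map $1
\mapsto v$ is killed by $\delta$, so it is induced by a morphism
$\Sigma^i k \rightarrow t$.  The cone has homology $\HH(t)/kv$, so it
lies in $\sT_I * \sT_J$ by induction.  Thus $t \in \sT_I * \sT_I *
\sT_J = \sT_I * \sT_J$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proof}

\subsection{The degrees occupied by a t- or co-t-structure}

Let $( \sM , \sN )$ be a non-trivial t-structure or co-t-structure in
$\sT$, and set
\begin{align*}
  P & = \{\, p \in \BZ \,|\,
        \mbox{$\HH_p(m) \neq 0$ for some $m \in \sM$} \,\}, \\
  Q & = \{\, q \in \BZ \,|\,
        \mbox{$\HH_q(n) \neq 0$ for some $n \in \sN$} \,\}.
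\end{align*}
These sets are non-empty since $\sM$ and $\sN$ are non-zero.  They
cover $\BZ$ since each $\Sigma^p k$ lies in $\sM * \sN$.  They are
disjoint by Lemma \ref{lem:key}, since $\sT( \Sigma^i \sM , \sN )$
vanishes for all $i \geq 0$ or for all $i \leq 0$.

We have $P + 1 \subseteq P$ for a t-structure and $P - 1 \subseteq P$
for a co-t-structure.  So after applying a power of $\Sigma$ to $( \sM
, \sN )$, we can assume
\[
  ( P , Q ) =
  \left\{
    \begin{array}{cl}
      ( \BZ_{\geq 0} , \BZ_{<0} ) & \mbox{for a t-structure}, \\[2pt]
      ( \BZ_{\leq 0} , \BZ_{>0} ) & \mbox{for a co-t-structure}.
    \end{array}
  \right.
\]

\subsection{t-structures for $w \geq 1$ and co-t-structures for $w
\leq 0$}
\label{subsec:unique}

Here $( P , Q ) = ( I , J )$, so $\sM \subseteq \sT_I$ and $\sN
\subseteq \sT_J$.  For $t \in \sT$, take a triangle $m \rightarrow t
\rightarrow n$ with $m \in \sM$ and $n \in \sN$.  If $t \in \sT_I$
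then the second morphism is zero by Proposition \ref{pro:canonical},
so $t$ is a summand of $m$.  If $t \in \sT_J$ then the first morphism
is zero, so $t$ is a summand of $n$.  Hence $( \sM , \sN ) = ( \sT_I ,
\sT_J )$.

\subsection{t-structures for $w \leq 0$}

The DG module $t = A/(z^2)$ is an extension of $k$ by $\Sigma^d k$, so
it lies in $\sT$.  Take a triangle $m \rightarrow t \rightarrow n$
with $m \in \sM$ and $n \in \sN$.  Since $\HH_0(n) = 0$, the class $1
\in \HH_0(t)$ lifts to some $v \in \HH_0(m)$.  Then $zv \in \HH_d(m)$
maps to $z \neq 0$, so $d \in P = \BZ_{\geq 0}$.  But $d < 0$, so this
case does not occur.

\subsection{Co-t-structures for $w \geq 1$}

Since $0 \in P$ and $1 \in Q$, there are $m \in \sM$ and $n \in \sN$
such that $\Sigma m$ and $n$ both have non-zero homology in degree
$1$.  Lemma \ref{lem:key} gives $i < 0$ with $\sT( \Sigma^{i+1}m , n )
\neq 0$.  But $\Sigma^{i+1}m \in \sM$, so this case does not occur
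either.

Together with Proposition \ref{pro:canonical}, this proves Theorem A.
\hfill $\Box$

\end{document}
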